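# A short proof of sharp propagation of chaos in Rényi divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang (2026) proved that the $k$-particle marginal of a weakly interacting mean-field Gibbs measure on $(\mathbb R^d)^N$ is within $\widetilde O(dk^3q^2/N^2)$ of its product limit in $q$-Rényi divergence. We give a short proof that relies on no earlier propagation-of-chaos theorem and solves no recurrence. It consists of one $L^2$ estimate, made at a single extremal level, followed by Herbst's argument. The proof also gives the optimal bound $O(dk^2q/N^2)$, and it needs a log-Sobolev inequality only for the one-particle limit.

## 1. Introduction

Let $N\ge2$, let $V:\mathbb R^d\to\mathbb R$ be measurable, and let $W\in C^1(\mathbb R^d)$ be even. Consider the Gibbs measure $\mu$ on $(\mathbb R^d)^N$ and a probability measure $\pi$ on $\mathbb R^d$ solving the mean-field equation:
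$$
\mu(dx)\propto\exp\Big(-\sum_{i}V(x_i)-\frac1{N-1}\sum_{i<j}W(x_i-x_j)\Big)dx,
\qquad
\pi\propto e^{-V-W*\pi}.
\tag{1}
$$
This is the setting of [Z]. There $\pi$ is a minimizer of the free energy, and hence solves the equation in (1). Evenness is no restriction, since $\mu$ and the free energy depend only on the even part of $W$.

Write $\mu_k$ for the law of the first $k$ particles and $\pi^k=\pi^{\otimes k}$. For $q>1$, the Rényi divergence is
$$
\mathsf R_q(\mu_k\|\pi^k)=\frac1{q-1}\log\int\Big(\frac{d\mu_k}{d\pi^k}\Big)^q d\pi^k .
$$
We say that $\pi$ satisfies the log-Sobolev inequality $\mathrm{LSI}(C)$ if $\operatorname{Ent}_\pi(u^2)\le 2C\int|\nabla u|^2d\pi$ for all smooth compactly supported $u$.

### Previous results

Lacker proved the sharp rate $k^2/N^2$ in relative entropy and Fisher information for weakly interacting Gibbs measures [L1], and in relative entropy for the dynamics [L2]. Kook, Zhang, Chewi, Erdogdu and Li [KZCEL] gave the entropy bound $\widetilde O(dk^2/N^2)$ in the present setting and raised the question of a Rényi bound. Ren and Wang [RW] went beyond weak interaction for relative entropy. Hess-Childs and Rowan [HR] obtained sharp $\chi^2$ bounds for dynamics with bounded forces.

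For Lipschitz forces and general $q$, the best result I know of, and the only proof, are due to Zhang.

**Theorem** ([Z, Theorem 1]). *Assume that:*

1. *$\nabla W$ is $\beta$-Lipschitz;*
2. *$\mathrm{LSI}(C)$ holds for $\pi$, for every marginal $\mu_k$, and for every conditional law of $(x_{k+1},\dots,x_{k+\ell})$ given $(x_1,\dots,x_k)$ under $\mu$;*
3. *$\beta C$ is below a sufficiently small absolute constant.*

*If $N=\widetilde\Omega(\sqrt d\,k^{3/2}q)$ with a sufficiently large constant, then $\mathsf R_q(\mu_k\|\pi^k)=\widetilde O(dk^3q^2/N^2)$.*

### What is new

We give a simpler proof, which yields the following stronger statement.

**Theorem 1.** *Suppose that $\nabla W$ is $\beta$-Lipschitz, that $\pi$ satisfies $\mathrm{LSI}(C)$, and that $\beta C\le\frac12$. If $1\le k\le N$, $q>1$ and $N-1\ge 8\beta C\,kq$, then*
$$
\mathsf R_q(\mu_k\|\pi^k)\le 32\,(\beta C)^2\,\frac{d\,k^2q}{(N-1)^2}.
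$$
*In particular, $\mathsf R_q(\mu_k\|\pi^k)\le 13\,dk^2q/N^2$ whenever $N\ge5kq$.*

The hypotheses are weaker than Zhang's, the range of $N$ is larger, and the bound is smaller, so Theorem 1 contains his theorem. It also settles three questions from the final section of [Z]: removing the conditional log-Sobolev inequalities, replacing $k^3$ and the logarithms by $k^2$, and replacing $q^2$ by $q$. Section 3 shows that the bound is optimal.

The proof in [Z] starts from a Rényi log-Sobolev inequality and a Donsker–Varadhan change of measure, which leave two quantities to estimate. The first is a Fisher information, bounded by importing the sharp entropy theorem, itself proved by a hierarchy of inequalities. The second is an exponential moment of the score. Bounding it requires concentration under $\mu_k$ and a second hierarchy, which compares conditional laws at different conditioning points.

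We replace both estimates, and both hierarchies, by Proposition 3 below. It rests on two observations.

* The formula for the marginal score holds pointwise. We may therefore give the first $k$ particles a *tilted* law, draw the others from their true conditional laws, and work entirely in $L^2$.
* At the level $n$ where the suitably normalized score is largest, all the unknown error terms are controlled by that score itself. The estimate closes in one step.

The score formula (3), and the idea of bounding its last term by the score at the next level, are Lacker's [L1, Section 3]. He works under the untilted measure. Our last step is Herbst's argument, in a form for unbounded gradients that goes back to [AMS, BG]. Related arguments for Rényi divergences appear in [VW, Lemma 5], [Z] and [LC, Lemma 5.5].

## 2. Proof of Theorem 1

Rescaling space by $\sqrt C$ preserves Rényi divergences and replaces $(\beta,C)$ by $(\beta C,1)$. We therefore assume that $C=1$ and $\beta\le\frac12$.

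For a probability measure $\eta$ on $(\mathbb R^d)^m$, write $H(\eta)=\mathsf{KL}(\eta\|\pi^m)$. We also write $x_{\le n}=(x_1,\dots,x_n)$ and $x_{<n}=x_{\le n-1}$.

### 2.1. Standard tools

Besides the chain rule for relative entropy, we use three classical consequences of $\mathrm{LSI}(1)$ for $\pi$. They hold for every $m\ge1$.

* **Tensorization** [Le, Chapter 5]. The measure $\pi^m$ satisfies $\mathrm{LSI}(1)$. By cutoff and mollification, this gives $2H(\eta)\le\int|\nabla\log\frac{d\eta}{d\pi^m}|^2d\eta$ whenever the density is positive and locally Lipschitz.
* **Talagrand's inequality** [OV, BGL]. For every $\eta$, the quadratic Wasserstein distance satisfies $\mathcal W_2^2(\eta,\pi^m)\le2H(\eta)$.
* **Concentration** [Le, Chapter 5]. A real $L$-Lipschitz function $F$ satisfies $\operatorname{Var}_{\pi^m}F\le L^2$, and $\int e^{aF^2}d\pi^m<\infty$ when $2aL^2<1$.

**Lemma 2.** *Let $F:(\mathbb R^d)^m\to\mathbb R^d$ be $L$-Lipschitz with $\int F\,d\pi^m=0$, and let $H(\eta)<\infty$. Then*
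$$
\text{(a)}\quad\Big|\int F\,d\eta\Big|\le L\sqrt{2H(\eta)},
\qquad\qquad
\text{(b)}\quad\|F\|_{L^2(\eta)}\le L\big(\sqrt d+\sqrt{2H(\eta)}\big).
$$

*Proof.* Couple $X\sim\eta$ and $Y\sim\pi^m$ optimally. Then $\|F(X)-F(Y)\|_{L^2}\le L\sqrt{2H(\eta)}$. Part (a) follows because $\mathbb EF(Y)=0$. Part (b) follows because each of the $d$ coordinates of $F(Y)$ has mean zero and variance at most $L^2$. ∎

### 2.2. The marginal score

Put
$$
g(x,y)=(\nabla W*\pi)(x)-\nabla W(x-y).
$$
For each $x$, the map $g(x,\cdot)$ is $\beta$-Lipschitz and has mean zero under $\pi$. By (1), the density $\rho_N=d\mu/d\pi^N$ satisfies
$$
\nabla_{x_n}\log\rho_N=\frac1{N-1}\sum_{j\ne n}g(x_n,x_j).
\tag{2}
$$
Let $\rho_n=d\mu_n/d\pi^n$, obtained by integrating the last $N-n$ variables of $\rho_N$ against $\pi$, and let $\rho_0=1$. Define
$$
s_n=\nabla_{x_n}\log\rho_n,
\qquad
K_n(dy\,|\,x_{<n})=\frac{\rho_n(x_{<n},y)}{\rho_{n-1}(x_{<n})}\,\pi(dy).
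$$
Thus $K_n$ is the conditional law of particle $n$ given the earlier particles, and $s_n(x_{<n},\cdot)$ is the gradient of its log-density with respect to $\pi$.

Differentiating under the integral shows that $s_n$ is the conditional expectation of (2) given $x_{\le n}$ under $\mu$. By exchangeability, each later particle has conditional law $K_{n+1}(\cdot\,|\,x_{\le n})$. Hence
$$
s_n(x_{\le n})=\frac1{N-1}\sum_{j<n}g(x_n,x_j)+\frac{N-n}{N-1}\int g(x_n,y)\,K_{n+1}(dy\,|\,x_{\le n}).
\tag{3}
$$
The first term is absent when $n=1$, and the second when $n=N$.

*Integrability.* To justify these operations, let $Y,Y'\sim\pi$ be independent, and set $r(x)=\mathbb E|x-Y|$ and
$$
h(x,y)=\mathbb E\big[W(x-y)-W(x-Y')-W(Y-y)+W(Y-Y')\big].
$$
Since $\nabla W$ is $\beta$-Lipschitz, $|h(x,y)|\le\beta r(x)r(y)$ and $|g(x,y)|\le\beta r(y)$. Therefore
$$
\rho_N\propto\exp\Big(-\frac1{N-1}\sum_{i<j}h(x_i,x_j)\Big)\le\prod_i e^{\beta r(x_i)^2/2}.
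$$
As $r$ is 1-Lipschitz and $\beta<1$, concentration gives $\int(1+r^2)e^{\beta r^2/2}d\pi<\infty$. So $\mu$ is well defined and (2) lies in $L^2(\mu)$. By dominated convergence, each $\rho_n$ is a positive $C^1$ function that may be differentiated under the integral. By Jensen's inequality, $s_n\in L^2(\mu)$.

### 2.3. The key estimate

Set $\delta=\dfrac{4\beta k}{N-1}$.

**Proposition 3.** *Let $\nu$ be an exchangeable probability measure on $(\mathbb R^d)^k$ with $H(\nu)<\infty$ and with bounded density with respect to $\mu_k$. Then*
$$
\|\nabla\log\rho_k\|_{L^2(\nu)}\le\delta\big(\sqrt d+\sqrt{2H(\nu)}\big).
$$

*Proof.* Write $B=\sqrt d+\sqrt{2H(\nu)}$. Draw $X_{\le k}\sim\nu$, and then draw $X_m\sim K_m(\cdot\,|\,X_{<m})$ for $m=k+1,\dots,N$. The law of $X$ has bounded density with respect to $\mu$, so the numbers
$$
a_m=\|s_m(X_{\le m})\|_{L^2},\qquad k\le m\le N,
$$
are finite. Put $a_{N+1}=0$. The log-Sobolev inequality for $\pi$ gives
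$$
2\,\mathbb E\,H\big(K_m(\cdot\,|\,X_{<m})\big)\le a_m^2,\qquad k<m\le N.
\tag{4}
$$

**Choose $n\in\{k,\dots,N\}$ maximizing $a_n^2/n$.** Then
$$
a_m\le a_n\quad(k\le m\le n),\qquad a_{n+1}\le\sqrt2\,a_n.
\tag{5}
$$
We estimate the two terms of (3) at this one level.

*Later particles* (if $n<N$). By Lemma 2(a), (4) and (5),
$$
\Big\|\int g(X_n,y)\,K_{n+1}(dy\,|\,X_{\le n})\Big\|_{L^2}\le\beta a_{n+1}\le\sqrt2\,\beta a_n.
\tag{6}
$$

*Earlier particles* (if $n>1$). Let $\eta$ be the conditional law of $X_{<n}$ given $X_n$. Apply the chain rule twice, first starting from $X_n$ and then starting from $X_{\le k}$. With (4) and (5), this gives
$$
\mathbb E\,H(\eta)\le H\big(\operatorname{Law}(X_{\le n})\big)
=H(\nu)+\sum_{m=k+1}^n\mathbb E\,H\big(K_m(\cdot\,|\,X_{<m})\big)
\le H(\nu)+\frac{n-1}2\,a_n^2 .
$$
For fixed $x_n$, the map $x_{<n}\mapsto\sum_{j<n}g(x_n,x_j)$ is $\beta\sqrt{n-1}$-Lipschitz and has mean zero under $\pi^{n-1}$. Apply Lemma 2(b) conditionally on $X_n$, and take the $L^2$ norm over $X_n$:
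$$
\Big\|\sum_{j<n}g(X_n,X_j)\Big\|_{L^2}
\le\beta\sqrt{n-1}\,\Big(\sqrt d+\sqrt{2\,\mathbb E H(\eta)}\Big)
\le\beta\sqrt n\,B+(n-1)\beta a_n.
\tag{7}
$$

*Closing the estimate.* Insert (6) and (7) into (3). Since $(n-1)+(N-n)=N-1$,
$$
a_n\le\frac{\beta\sqrt n}{N-1}\,B+\sqrt2\,\beta\,a_n.
\tag{8}
$$
As $\sqrt2\,\beta\le\frac34$, we obtain
$$
\frac{a_k}{\sqrt k}\le\frac{a_n}{\sqrt n}\le\frac{4\beta B}{N-1}.
$$
Finally, $\nu$ and $\rho_k$ are symmetric, so $\|\nabla\log\rho_k\|_{L^2(\nu)}=\sqrt k\,a_k\le\delta B$. ∎

### 2.4. Herbst's argument

The hypothesis on $N$ says that $q\delta\le\frac12$. Fix $M\ge1$. For $p\in[1,q]$, put
$$
f=\min(\rho_k,M),\qquad \nu_p=\frac{f^p\,\pi^k}{\int f^p\,d\pi^k}.
$$
The measure $\nu_p$ is exchangeable. Since $f^p\le M^p$ and $f^p\le M^{p-1}\rho_k$, it satisfies the other hypotheses of Proposition 3. Also, $f$ is positive and locally Lipschitz, with $|\nabla\log f|\le|\nabla\log\rho_k|$ almost everywhere. The log-Sobolev inequality for $\pi^k$ and Proposition 3 give
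$$
\sqrt{2H(\nu_p)}\le p\,\|\nabla\log\rho_k\|_{L^2(\nu_p)}\le p\delta\sqrt d+\tfrac12\sqrt{2H(\nu_p)}.
$$
Hence $H(\nu_p)\le2dp^2\delta^2$. Since $f$ is bounded, we may differentiate in $p$:
$$
\frac{\partial}{\partial p}\log\|f\|_{L^p(\pi^k)}=\frac{H(\nu_p)}{p^2}\le2d\delta^2 .
$$
Integrating over $[1,q]$ and using $\|f\|_{L^1(\pi^k)}\le1$, we get $\log\|f\|_{L^q(\pi^k)}\le2d\delta^2(q-1)$. Let $M\to\infty$. By monotone convergence,
$$
\mathsf R_q(\mu_k\|\pi^k)=\frac q{q-1}\log\|\rho_k\|_{L^q(\pi^k)}\le2dq\delta^2=\frac{32\beta^2\,dk^2q}{(N-1)^2}.
$$
For the last assertion of the theorem, $N\ge5kq$ implies $N-1\ge\frac45N\ge8\beta kq$, and then $32\beta^2/(N-1)^2\le13/N^2$. This proves Theorem 1. ∎

## 3. Two complements

Neither of these is needed for Theorem 1.

### Optimality

We use the Gaussian example of [L1, KZCEL, Z]. Take $V(x)=W(x)=|x|^2/2$. Then $\pi=\mathcal N(0,I_d/2)$, $\beta=1$ and $C=\frac12$, so Theorem 1 applies.

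In each spatial coordinate, the covariance matrix of $\mu$ has eigenvalue $1$ on $(1,\dots,1)$ and eigenvalue $\frac{N-1}{2N-1}$ on its orthogonal complement. The statistic $\sqrt{2/k}\,\sum_{i\le k}x_i$ therefore has law $\mathcal N(0,I_d)$ under $\pi^k$ and law $\mathcal N(0,(1+t)I_d)$ under $\mu_k$, where
$$
t=\frac{2k-1}{2N-1}\in\Big[\frac k{2N},\,1\Big].
$$
By data processing, $\mathsf R_q(\mu_k\|\pi^k)$ is at least the Rényi divergence between these two Gaussians. It is thus infinite if $(q-1)t\ge1$. Otherwise,
$$
\mathsf R_q(\mu_k\|\pi^k)\ge\frac d2\Big[-\log(1+t)-\frac{\log(1-(q-1)t)}{q-1}\Big]
\ge\frac d2\Big[\frac{t^2}4+\frac{(q-1)t^2}2\Big]
\ge\frac{dk^2q}{32N^2}.
$$
Here we used $\log(1+t)\le t-t^2/4$ on $[0,1]$ and $-\log(1-u)\ge u+u^2/2$ on $[0,1)$.

So the order $dk^2q/N^2$ is optimal in all four parameters simultaneously. For $q\ge2$ the divergence is infinite when $N\le kq/4$, so the condition $N\ge5kq$ is also optimal up to its constant.

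### The whole range $\beta C<1$

Normalize $C=1$, let $\beta<1$, and put $\lambda=\beta/(1-\beta)$. In the proof of Proposition 3, choose $n$ to maximize $a_n^2/(n+\lambda)$ instead. Since $1+\frac1{n+\lambda}\le2-\beta$, the bounds (5), (6) and (8) hold with $\sqrt{2-\beta}$ in place of $\sqrt2$. Moreover,
$$
\beta\sqrt{2-\beta}\le\beta\Big(1+\frac{1-\beta}2\Big)\le\frac{1+\beta}2 .
$$
Thus (8) gives $a_k/\sqrt{k+\lambda}\le2\lambda B/(N-1)$, and Proposition 3 holds with $\delta=2\lambda\sqrt{k(k+\lambda)}/(N-1)$. Herbst's argument is unchanged and yields
$$
\mathsf R_q(\mu_k\|\pi^k)\le\frac{8\lambda^2\,d\,k(k+\lambda)\,q}{(N-1)^2}
\qquad\text{whenever}\qquad N-1\ge4\lambda q\sqrt{k(k+\lambda)} .
$$
Under our hypotheses the threshold $1$ cannot be reached. For $V=0$ and $W(x)=|x|^2/2$, the measure $\pi=\mathcal N(0,I_d)$ solves the mean-field equation with $\beta C=1$, but $\mu$ cannot be normalized.

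## References

[AMS] S. Aida, T. Masuda and I. Shigekawa, Logarithmic Sobolev inequalities and exponential integrability, *J. Funct. Anal.* 126 (1994), 83–101.

[BG] S. G. Bobkov and F. Götze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, *J. Funct. Anal.* 163 (1999), 1–28.

[BGL] S. G. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton–Jacobi equations, *J. Math. Pures Appl.* 80 (2001), 669–696.

[HR] E. Hess-Childs and K. Rowan, Higher-order propagation of chaos in $L^2$ for interacting diffusions, *Probab. Math. Phys.* 6 (2025), 581–646.

[KZCEL] Y. Kook, M. S. Zhang, S. Chewi, M. A. Erdogdu and M. Li, Sampling from the mean-field stationary distribution, *COLT* 2024; arXiv:2402.07355.

[L1] D. Lacker, Quantitative approximate independence for continuous mean field Gibbs measures, *Electron. J. Probab.* 27 (2022); arXiv:2105.03238.

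[L2] D. Lacker, Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions, *Probab. Math. Phys.* 4 (2023), 377–432.

[LC] L. Liu and S. Chewi, A proximal gradient algorithm for composite log-concave sampling, arXiv:2605.12461 (2026).

[Le] M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.

[OV] F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* 173 (2000), 361–400.

[RW] Z. Ren and S. Wang, Size of chaos for Gibbs measures of mean field interacting diffusions, arXiv:2411.14236 (2024).

[VW] S. Vempala and A. Wibisono, Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices, *NeurIPS* 2019.

[Z] M. S. Zhang, Sharp propagation of chaos in Rényi divergence, arXiv:2601.10076 (2026).
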